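\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oL}{\overline{L^{\infty}}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title[$K$-monotone spaces for quasi-Banach couples]{A description of $K$-monotone spaces for arbitrary quasi-Banach couples by the real $K$-method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $K$-divisibility theorem of Brudnyi and Kruglyak holds for every quasi-Banach couple, and that every $K$-monotone quasi-Banach space is a space of the real $K$-method. No lattice structure, convexity, closedness or uniformity is assumed. This extends a theorem of Astashkin and Nilsson on $L$-convex lattice couples and solves a problem posed by them. The representation is isometric for exact $K$-monotone spaces. The parameter is $r$-normable whenever the space is, and it is $p$-convex, $0<p\le1$, whenever the space embeds into a $p$-convex lattice. We find the exact range of $K(p,q)$-monotonicity, and we extend the description, with the optimal exponent, to couples of quasi-normed Abelian groups.
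\end{abstract}

\maketitle

\section{Introduction}

A basic task of interpolation theory is to list all interpolation spaces of a given couple. The model answer goes back to Calder\'on \cite{Cal} and Mityagin \cite{Mit}. The interpolation spaces between $L^1$ and $L^\infty$ are exactly the $K$-monotone ones, that is, those which contain, along with $x$, every $y$ whose Peetre $K$-functional is dominated by that of $x$. Many other couples have since been found to share this property; see \cite{BL,BK}.

Brudnyi and Kruglyak made such descriptions explicit. They proved that a uniformly $K$-monotone Banach space with respect to a Banach couple $\oX$ has the form $\oX_{E:K}$, where $E$ is a function lattice on $(0,\infty)$ \cite[Theorem~4.1.11]{BK}. The proof rests on their $K$-divisibility theorem \cite[Theorem~3.2.7]{BK} (see also \cite{Cw}). Nilsson \cite{Ni} extended the description to quasi-Banach spaces intermediate for a Banach couple.

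Less has been known when the couple itself is not locally convex, although such couples have been studied since the work of Peetre and Sparr \cite{PS} and have recently attracted new interest \cite{ACN,CSZ}. For quasi-normed Abelian groups $K$-divisibility fails \cite[Example~3.2.11]{BK}. It survives for finite sums, with a constant depending on the number of terms \cite[Theorem~3.2.12]{BK}; see the discussion in \cite{As}. The closest result to ours is due to Astashkin and Nilsson \cite[Theorem~7.5]{AN}. They showed that a $K$-monotone quasi-Banach \emph{lattice} with respect to a \emph{$p$-convex lattice couple} is $K(p,q)$-monotone for some $q$, and hence is a $K$-space. Their proof passes to a Banach couple by convexification, so it needs both hypotheses. For a general couple they asked \cite[Problem~7.8]{AN} when the inclusions
\begin{equation}\label{problem}
\bigcup_{0<q\le p}Int^{KM}_{(p,q)}(\oX)\subseteq Int^{K}(\oX)\subseteq Int^{KM}(\oX)
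\end{equation}
can be reversed. The three classes consist of the $K(p,q)$-monotone spaces, the $K$-spaces and the uniformly $K$-monotone spaces, respectively.

The aim of this paper is to show that no condition is needed: \emph{for every quasi-Banach couple, each $K$-monotone quasi-Banach space is a $K$-space, and both inclusions in \eqref{problem} are equalities for every $0<p\le1$.} We also determine how much convexity the parameter inherits from the space.

The paper is arranged as follows. Section~\ref{Prel} fixes the terminology, and Section~\ref{Aux} contains four lemmas. The key one is Lemma~\ref{select}, which distributes the blocks of an element among given concave functions so that each function receives a lacunary family.

In Section~\ref{Div} we prove the $K$-divisibility theorem, in its usual Banach form, for all quasi-Banach couples (Theorem~\ref{Kdiv}). We also prove versions of it for groups and for arbitrary lattice couples. For $\sigma$-normed couples the logarithm of the best constant has order $1/\sigma$ as $\sigma\to0$; we do not determine its exact value.

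Section~\ref{Desc} contains the main result, Theorem~\ref{main}. Every $r$-normable $K$-monotone space is a $K$-space with an $r$-normable parameter, whatever the couple is. The $K$-monotonicity is automatically uniform, and the distortion of the representation is the least possible. Theorem~\ref{groups} characterizes the $K$-spaces of couples of quasi-normed Abelian groups, such as $(l^0,l^q)$, in spite of the failure of $K$-divisibility there.

In Section~\ref{Kpq} we show that $r$-normability forces $K(p,q)$-monotonicity, $0<q\le p\le1$, exactly when $1/q\ge1/p+1/r-1$ (Theorem~\ref{range}). Then we remove the convexity of the couple from \cite[Theorem~7.9]{AN}, and all hypotheses on the couple from \cite[Corollary~7.10]{AN} (Theorems~\ref{latconv} and~\ref{natural}). Section~\ref{Appl} gives two applications.

\section{Preliminaries}\label{Prel}

\subsection{Quasi-Banach spaces, lattices and groups}

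All vector spaces are real; complex spaces are regarded as real ones. Let $0<r\le1$. A quasi-Banach space is \emph{$r$-normed} if $\|x+y\|^r\le\|x\|^r+\|y\|^r$. It is \emph{$r$-normable} if it has an equivalent quasi-norm with this property, or equivalently if $\|\sum x_n\|\le C(\sum\|x_n\|^r)^{1/r}$. By the Aoki--Rolewicz theorem \cite[Lemma~3.10.1]{BL}, every quasi-Banach space is $r$-normable for some $r$. In a lattice the new quasi-norm can be taken monotone. The closed graph and open mapping theorems hold for quasi-Banach spaces.

By a \emph{group} we mean an Abelian group that is complete with respect to a quasi-norm. Here a quasi-norm is a nonnegative functional which vanishes only at $0$ and satisfies $\|-x\|=\|x\|$ and $\|x+y\|\le C(\|x\|+\|y\|)$. The above terminology and the Aoki--Rolewicz theorem apply to groups.

Let $0<q\le p\le\infty$ and $q<\infty$. A quasi-Banach lattice is \emph{$(p,q)$-convex} if
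\[
\Big\|\Big(\sum_{n=1}^d|x_n|^p\Big)^{1/p}\Big\|\le M\Big(\sum_{n=1}^d\|x_n\|^q\Big)^{1/q}
\]
for some $M$ and all finite families. It is \emph{$p$-convex} if this holds with $q=p$. As usual, $p=\infty$ stands for the supremum and $1/\infty=0$. The left-hand side is defined by the homogeneous functional calculus, which preserves inequalities valid for real numbers \cite[Section~1.d]{LT}, \cite{Kal}. A lattice is \emph{$L$-convex} if and only if it is $p$-convex for some $0<p\le1$ \cite[Theorem~2.2]{Kal}. We call a quasi-Banach space \emph{$p$-natural} if it is isomorphic to a subspace of a $p$-convex lattice. We need the following case of Kalton's extension of the Grothendieck--Krivine inequality.

\begin{theorem}[{\cite[Theorem~3.3]{Kal}}]\label{Kalton}
For every $L$-convex quasi-Banach lattice $L$ there is a constant $A$ such that, for all linear operators $T\colon l^\infty_m\to L$ and all finite families $h_i\in l^\infty_m$,
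\[
\Big\|\Big(\sum_i|Th_i|^2\Big)^{1/2}\Big\|_L\le A\|T\|\max_{k\le m}\Big(\sum_ih_i(k)^2\Big)^{1/2}.
\]
\end{theorem}

We also use the obvious inequality
\begin{equation}\label{geom}
\Big(\sum_{j\ge1}h_j^p\Big)^{1/p}\le C_p\sum_{j\ge1}2^jh_j,\qquad h_j\ge0,\quad 0<p\le\infty .
\end{equation}

\subsection{Interpolation of quasi-Banach spaces}

Let $\oX=(X_0,X_1)$ be a couple of quasi-Banach spaces, or of groups, continuously embedded in a Hausdorff topological vector space, or group. For $x\in\Sigma(\oX)=X_0+X_1$ and $t>0$ put
\[
K(t,x)=K(t,x;\oX)=\inf\{\|x_0\|_{X_0}+t\|x_1\|_{X_1}:\ x=x_0+x_1\}.
\]
The sum $\Sigma(\oX)$ is complete under $K(1,\cdot)$. We call $\oX$ \emph{$\sigma$-normed} if $X_0$ and $X_1$ are. In this case the functional
\[
K_\sigma(t,x)=\inf\{(\|x_0\|_{X_0}^\sigma+t^\sigma\|x_1\|_{X_1}^\sigma)^{1/\sigma}:\ x=x_0+x_1\}
\]
satisfies $K\le K_\sigma\le2^{1/\sigma}K$, and $K_\sigma(t,\cdot)^\sigma$ is subadditive and continuous on $\Sigma(\oX)$.

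A quasi-Banach space, or group, $X$ is \emph{intermediate} if $X_0\cap X_1\subset X\subset\Sigma(\oX)$ with bounded inclusions. We discard the trivial case $X=\{0\}$, and we put $\|y\|_X=\infty$ for $y\notin X$.

In a \emph{lattice couple}, $X_0$ and $X_1$ are quasi-Banach lattices embedded as ideals in a Hausdorff topological vector lattice. Then $\Sigma(\oX)$ is a quasi-Banach lattice. By the Riesz decomposition property, $K(t,x)$ and $K_\sigma(t,x)$ are monotone functions of $|x|$. Intermediate lattices are understood to be ideals of $\Sigma(\oX)$.

Let $\oL=(L^\infty,L^\infty(1/t))$ on $(0,\infty)$. A \emph{parameter} is a quasi-Banach function lattice $E$ intermediate for $\oL$. The \emph{$K$-space} $\oX_{E:K}$ consists of all $x$ such that $\|x\|_{E:K}=\|K(\cdot,x)\|_E<\infty$. For a quasi-Banach couple it is a quasi-Banach space. Indeed, if $\|x_j\|_{E:K}\le4^{-j}$, then $\sum x_j$ converges in $\Sigma(\oX)$. By \eqref{geom}, $K(\cdot,\sum_{j>m}x_j)\le C\sum_{j>m}2^jK(\cdot,x_j)$, and the right-hand side tends to $0$ in $E$.

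An intermediate quasi-Banach space $X$ is \emph{$K$-monotone} if $x\in X$ and $K(\cdot,y)\le K(\cdot,x)$ imply $y\in X$. It is \emph{uniformly $K$-monotone} if, moreover, $\|y\|_X\le C\|x\|_X$ for a fixed $C$. The least such $C$ is denoted by $C_X$, and $X$ is \emph{exact} if $C_X=1$. Following \cite[Definition~6.1]{AN}, we call $X$ \emph{$K(p,q)$-monotone} if, for some $C$ and all $x_n\in X$,
\[
K(\cdot,y)\le\Big(\sum_{n=1}^\infty K(\cdot,x_n)^p\Big)^{1/p}\quad\Longrightarrow\quad\|y\|_X\le C\Big(\sum_{n=1}^\infty\|x_n\|_X^q\Big)^{1/q}.
\]
We allow all $0<q\le p\le\infty$ with $q<\infty$. Both $K$-spaces and $K(p,q)$-monotone spaces are clearly uniformly $K$-monotone.

\subsection{The cone of quasi-concave functions}

Let $\Q$ be the cone of all nonnegative nondecreasing functions $\varphi$ on $(0,\infty)$ for which $\varphi(t)/t$ is nonincreasing. Such functions are continuous, and
\[
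\min(1,t)\varphi(1)\le\varphi(t)\le\max(1,t)\varphi(1).
\]
The cone contains all nonnegative concave functions, in particular all $K$-functionals. For $f\in\Sigma(\oL)$, the function $\widetilde f=K(\cdot,f;\oL)$ is the least concave majorant of $|f|$ \cite[Proposition~3.1.17]{BK}. For $\varphi\in\Q$ we have $\varphi\le\widetilde\varphi\le2\varphi$.

For $\varphi\in\Q$ and $0<s<\infty$ we set
\begin{gather*}
\varphi^{[s]}(t)=\varphi(s)\min(1,t/s),\\
\varphi^{[0]}(t)=\lim_{u\to0}\varphi(u),\qquad\varphi^{[\infty]}(t)=t\lim_{u\to\infty}\varphi(u)/u .
\end{gather*}
Each of these functions is at most $\varphi$.

\section{Auxiliary results}\label{Aux}

The first two lemmas are a form of the well-known discretization technique; compare \cite{Ja}, \cite[Section~3.2]{BK} and, for quasi-Banach couples, \cite{Ni}. We give proofs because the end points need care.

\begin{lemma}\label{discr}
Let $0\ne\Phi\in\Q$ and $\rho>1$. There are an interval $J\subset\mathbb Z$ containing $0$ and a strictly increasing sequence $(s_k)_{k\in J}$ in $[0,\infty]$, with $s_0=1$, for which the following holds. The functions $\omega_k=\Phi^{[s_k]}$ are nonzero, and, in the notation
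\[
a_k=\sup_t\omega_k(t),\qquad b_k=\sup_t\omega_k(t)/t,\qquad J^\circ=\{k\in J:0<s_k<\infty\},
\]
we have:
\begin{enumerate}
\item[(i)] $a_{k+1}\ge\rho a_k$ and $b_k\ge\rho b_{k+1}$ if $k,k+1\in J^\circ$;
\item[(ii)] $\Phi(a_k/b_{k+1})\le\rho a_k$ if $k,k+1\in J$;
\item[(iii)] $\Phi(t)\le\rho a_k$ for all $t$ if $k=\max J$, and $\Phi(t)\le\rho b_kt$ for all $t$ if $k=\min J$.
\end{enumerate}
\end{lemma}

Note that $\omega_k(t)=\min(a_k,b_kt)$, the $a_k$ are nondecreasing and the $b_k$ are nonincreasing. For $k\in J^\circ$ we have $a_k=\Phi(s_k)$ and $b_k=\Phi(s_k)/s_k$. Moreover, $a_k=\infty$ exactly when $s_k=\infty$, and $b_k=\infty$ exactly when $s_k=0$.

\begin{proof}
Suppose that $s_k\in[1,\infty)$ has been chosen. The functions $\Phi(t)/a_k$ and $b_kt/\Phi(t)$ are continuous, nondecreasing and equal to $1$ at $s_k$. If their minimum takes the value $\rho$, let $s_{k+1}$ be the first point where it does. Otherwise one of the two functions stays below $\rho$. If the first one does, we stop. If only the second one does, we put $s_{k+1}=\infty$ and stop; then $b_{k+1}\ge b_k/\rho>0$. For negative indices, apply the same procedure to $t\Phi(1/t)$ and take reciprocals of the points obtained. This interchanges the roles of $a$ and $b$.

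Properties (i) and (iii) are immediate. For (ii), let $\tau=a_k/b_{k+1}$. By construction, either $a_{k+1}\le\rho a_k$ or $b_k\le\rho b_{k+1}$. In the first case $k+1\in J^\circ$ and $\tau\le s_{k+1}$, so $\Phi(\tau)\le a_{k+1}\le\rho a_k$. In the second case $k\in J^\circ$ and $\tau\ge s_k$, so $\Phi(\tau)\le b_k\tau\le\rho a_k$.
\end{proof}

\begin{lemma}\label{split}
Let $\oX$ be a $\sigma$-normed couple of groups and let $K(\cdot,x)\le\Phi$. In the notation of Lemma~\ref{discr}, put $R=2^{1/\sigma}\rho$. There are decompositions $x=v_k+w_k$, $k\in J\cup(J-1)$, such that
\begin{equation}\label{vw}
K_\sigma(t,v_j)\le Ra_k,\quad K_\sigma(t,w_j)\le Rb_kt\qquad(k\in J,\ j\in\{k-1,k\},\ t>0).
\end{equation}
Moreover, $v_{m-1}\to0$ and $w_M\to0$ in $\Sigma(\oX)$ as the finite intervals $[m,M]$ increase to $J$. The blocks $u_k=v_k-v_{k-1}$, $k\in J$, satisfy
\begin{equation}\label{blocks}
K_\sigma(\cdot,u_k)\le2^{1/\sigma}R\,\omega_k,\qquad\sum_k\omega_k(1)^\sigma<\infty,\qquad x=\sum_ku_k .
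\end{equation}
\end{lemma}

\begin{proof}
If $k,k+1\in J$, then Lemma~\ref{discr}(ii) gives a decomposition $x=v_k+w_k$ with
\[
\|v_k\|_{X_0}\le2\rho a_k,\qquad\|w_k\|_{X_1}\le2\rho b_{k+1}.
\]
If $k=\max J$, put $v_k=x$ and $w_k=0$. If $k+1=\min J$, put $v_k=0$ and $w_k=x$. Now \eqref{vw} follows from the monotonicity of $a_k$ and $b_k$ and from Lemma~\ref{discr}(iii).

By Lemma~\ref{discr}(i), $b_k$ decays geometrically if $k\to\infty$, and so does $a_k$ if $k\to-\infty$. This gives both limits and the convergence of $\sum\omega_k(1)^\sigma$. Since $u_k=v_k-v_{k-1}=w_{k-1}-w_k$, the first inequality in \eqref{blocks} follows from \eqref{vw}. Finally, $\sum_{k=m}^Mu_k=x-w_M-v_{m-1}$.
\end{proof}

The next lemma is the main new tool. Dividing each block in proportion to the given functions does not work, since a function that is nearly constant on a long interval would receive too many blocks of comparable size. We discard all shares of this kind and show that at most half of each block is lost.

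\begin{lemma}\label{select}
Let $0<\sigma\le1$, $0<p\le\infty$ and $\varphi_n\in\Q$. Assume that $(\varphi_n(1))_n$ belongs to $l^p$, or to $c_0$ if $p=\infty$, and that $\Phi=\|(\varphi_n)_n\|_{l^p}\ne0$. Apply Lemma~\ref{discr} to $\Phi$ with $\rho=4^{1/p}2^{1/\sigma}$. Then there are numbers $\lambda_{n,k}\ge0$ such that $\|(\lambda_{n,k})_n\|_{l^p}=1$ for each $k\in J$ and
\begin{equation}\label{sel}
\Big(\sum_{k\in J}(\lambda_{n,k}\omega_k)^\sigma\Big)^{1/\sigma}\le2^{1/p}6^{1/\sigma}\varphi_n\qquad\text{for all }n.
\end{equation}
If $p=\infty$, then for each $k$ exactly one $\lambda_{n,k}$ is nonzero.
\end{lemma}

\begin{proof}
Clearly $\Phi\in\Q$, and $\Phi^{[s]}=\|(\varphi_n^{[s]})_n\|_{l^p}$ for $0<s<\infty$. The same identity holds for $s=0$ and $s=\infty$ by dominated convergence. Hence
\[
\varphi_n^{[s_k]}=\mu_{n,k}\omega_k,\qquad\text{where}\quad\|(\mu_{n,k})_n\|_{l^p}=1.
\]
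If $p=\infty$, the supremum over $n$ is attained.

Let $\delta=4^{-1/p}$. Let $G_n$ consist of all $k\in J\setminus J^\circ$ and of those $k\in J^\circ$ for which
\[
\mu_{n,k}\ge\delta\mu_{n,j}\qquad\text{for all }j\in J^\circ\cap\{k-1,k+1\}.
\]
If $p<\infty$, then for every $k$
\[
\sum_{n:\,k\notin G_n}\mu_{n,k}^p\le2\delta^p=\tfrac12 .
\]
In this case we obtain $(\lambda_{n,k})_n$ from $(\mu_{n,k})_n$ by replacing the entries with $k\notin G_n$ by zero and normalizing in $l^p$. If $p=\infty$, choose one $n$ with $\mu_{n,k}=1$ and note that $k\in G_n$. Put $\lambda_{n,k}=1$ for this $n$ and $\lambda_{n,k}=0$ for all others. In both cases $\lambda_{n,k}\le2^{1/p}\mu_{n,k}$, and $\lambda_{n,k}=0$ unless $k\in G_n$. So it remains to prove that
\begin{equation}\label{six}
\sum_{k\in G_n}\varphi_n^{[s_k]}(t)^\sigma\le6\varphi_n(t)^\sigma,\qquad t>0 .
\end{equation}

Let $j<k$ belong to $G_n\cap J^\circ$. Since $\delta\rho=2^{1/\sigma}$, Lemma~\ref{discr}(i) gives
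\begin{gather*}
\varphi_n(s_k)=\mu_{n,k}a_k\ge\delta\rho\,\mu_{n,k-1}a_{k-1}=2^{1/\sigma}\varphi_n(s_{k-1})\ge2^{1/\sigma}\varphi_n(s_j),\\
\frac{\varphi_n(s_j)}{s_j}=\mu_{n,j}b_j\ge\delta\rho\,\mu_{n,j+1}b_{j+1}=2^{1/\sigma}\frac{\varphi_n(s_{j+1})}{s_{j+1}}\ge2^{1/\sigma}\frac{\varphi_n(s_k)}{s_k}.
\end{gather*}
Thus, as $k$ runs through $G_n\cap J^\circ$, the terms of \eqref{six} at least double at each step while $s_k\le t$, and they at least halve at each step once $s_k>t$. Every term is at most $\varphi_n(t)^\sigma$. So each of the two groups contributes at most $2\varphi_n(t)^\sigma$. There are at most two indices outside $J^\circ$, and \eqref{six} follows.
\end{proof}

The last lemma is needed only for Theorem~\ref{natural}. The use of Theorem~\ref{Kalton} in it is suggested by Kalton's work on lattices that embed into $L$-convex lattices \cite{Kal}. The random choice is in the spirit of the stable-variable arguments of factorization theory.

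\begin{lemma}\label{prob}
Let $0<p<1$ and let $L$ be a $p$-convex quasi-Banach lattice. Let $U_1,\dots,U_m\in L$, and let $\lambda_{n,k}\ge0$ satisfy $\sum_{n=1}^d\lambda_{n,k}^p=1$ for $k=1,\dots,m$. Define $T_n\colon l^\infty_m\to L$ by $T_n\xi=\sum_k\xi_k\lambda_{n,k}U_k$. Then
\[
\Big\|\sum_kU_k\Big\|_L\le C\Big(\sum_n\|T_n\|^p\Big)^{1/p},
\]
where $C$ depends only on $p$ and $L$.
\end{lemma}

\begin{proof}
Let $\eta_1,\dots,\eta_d$ be independent standard exponential random variables. Let $B_n$ be the set of all $k$ for which $\min_i\eta_i/\lambda_{i,k}^p$ is attained at $i=n$. Almost surely, the sets $B_n$ partition $\{1,\dots,m\}$. Consider the positive semidefinite quadratic forms
\[
Q_n(z)=\mathbb E\Big[\eta_n^{2/p-1}\Big(\sum_{k\in B_n}z_k\Big)^2\Big],\qquad z\in\mathbb R^m .
\]
If $\lambda_{n,k}>0$, then, given $\eta_n=u$, the event $k\in B_n$ has probability $\exp(u-u/\lambda_{n,k}^p)$. So the $k$th diagonal entry of $Q_n$ is
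\[
\int_0^\infty u^{2/p-1}e^{-u/\lambda_{n,k}^p}\,du=\Gamma(2/p)\lambda_{n,k}^2 .
\]
If $\lambda_{n,k}=0$, this entry is zero. Factoring the matrix of $Q_n$, we get vectors $h_{n,i}\in\mathbb R^m$, $i\le m$, such that
\[
Q_n(z)=\sum_i\Big(\sum_kh_{n,i}(k)\lambda_{n,k}z_k\Big)^2,\qquad\sum_ih_{n,i}(k)^2\le\Gamma(2/p).
\]

Let $\pi_n>0$ and $\sum\pi_n=1$. The event that $\eta_n\ge\pi_n$ for all $n$ has probability $e^{-1}$. We integrate the inequality $|\sum_kz_k|\le\sum_n|\sum_{k\in B_n}z_k|$ over this event and apply the Cauchy--Schwarz inequality:
\begin{align*}
e^{-1}\Big|\sum_kz_k\Big|&\le\sum_nQ_n(z)^{1/2}\Big(\int_{\pi_n}^\infty u^{1-2/p}\,du\Big)^{1/2}\\
&=(2/p-2)^{-1/2}\sum_n\pi_n^{1-1/p}Q_n(z)^{1/2}.
\end{align*}
Choose $\pi_n$ proportional to $(Q_n(z)+\varepsilon)^{p/2}$ and let $\varepsilon\to0$. This gives
\[
\Big|\sum_kz_k\Big|\le C_p\Big(\sum_nQ_n(z)^{p/2}\Big)^{1/p},\qquad z\in\mathbb R^m .
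\]
By the functional calculus, $|\sum_kU_k|\le C_p(\sum_ng_n^p)^{1/p}$, where $g_n=(\sum_i|T_nh_{n,i}|^2)^{1/2}$. Theorem~\ref{Kalton} yields $\|g_n\|_L\le A\,\Gamma(2/p)^{1/2}\|T_n\|$, and the $p$-convexity of $L$ finishes the proof.
\end{proof}

\section{$K$-divisibility for quasi-Banach couples}\label{Div}

Let $\oX$ be $\sigma$-normed, let $\varphi_n$ and $\Phi$ be as in Lemma~\ref{select}, and let $K(\cdot,x)\le\Phi$. (If $\Phi=0$, then $x=0$ and the theorems below are trivial.) Take the blocks $u_k$ of Lemma~\ref{split}, with $\rho=4^{1/p}2^{1/\sigma}$. By \eqref{blocks}, the series $\sum c_ku_k$ converges unconditionally in $\Sigma(\oX)$ for every bounded sequence $(c_k)$. Combining \eqref{blocks} and \eqref{sel}, we obtain
\begin{equation}\label{master}
K\Big(\cdot,\sum_kc_ku_k\Big)\le8^{1/p}48^{1/\sigma}\varphi_n\qquad\text{whenever }|c_k|\le\lambda_{n,k}\text{ for all }k .
\end{equation}
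For groups the same is true with $c_k\in\{0,1\}$.

\begin{theorem}\label{Kdiv}
Let $\oX$ be a $\sigma$-normed quasi-Banach couple and let $K(\cdot,x)\le\sum_{n=1}^\infty\varphi_n$, where $\varphi_n\in\Q$ and $\sum\varphi_n(1)<\infty$. Then there are $x_n\in\Sigma(\oX)$ such that
\[
x=\sum_{n=1}^\infty x_n\ \text{ in }\Sigma(\oX),\qquad K(\cdot,x_n)\le8\cdot48^{1/\sigma}\varphi_n\quad\text{for all }n .
\]
\end{theorem}

\begin{proof}
Take $p=1$ and put $x_n=\sum_k\lambda_{n,k}u_k$. The estimate is \eqref{master}. Since $\sum_n\lambda_{n,k}=1$ for every $k$, dominated convergence gives
\[
K_\sigma\Big(1,x-\sum_{n\le d}x_n\Big)^\sigma\le\sum_k\Big(1-\sum_{n\le d}\lambda_{n,k}\Big)^\sigma K_\sigma(1,u_k)^\sigma\longrightarrow0
\]
as $d\to\infty$.
\end{proof}

For groups the sum has to be replaced by a supremum.

\begin{theorem}\label{Gdiv}
Let $\oX$ be a $\sigma$-normed couple of groups and let $K(\cdot,x)\le\sup_n\varphi_n$, where $\varphi_n\in\Q$ and $\varphi_n(1)\to0$. Then $x=\sum_nx_n$ in $\Sigma(\oX)$, with $K(\cdot,x_n)\le48^{1/\sigma}\varphi_n$ for all $n$.
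\end{theorem}

\begin{proof}
Repeat the last proof with $p=\infty$. Again $\sum_n\lambda_{n,k}=1$, and all coefficients that occur are $0$ or $1$.
\end{proof}

The next result is an analogue of \cite[Theorem~5.1]{AN} for finite families. It requires no convexity of the couple, and it includes the range $p>1$.

\begin{theorem}\label{Ldiv}
Let $\oX$ be a $\sigma$-normed quasi-Banach lattice couple and let $0<p\le\infty$. If $\varphi_1,\dots,\varphi_d\in\Q$ and $K(\cdot,x)\le(\sum_n\varphi_n^p)^{1/p}$, then there are $0\le x_n\in\Sigma(\oX)$ such that
\[
|x|\le\Big(\sum_{n=1}^dx_n^p\Big)^{1/p},\qquad K(\cdot,x_n)\le8^{1/p}48^{1/\sigma}\varphi_n\quad\text{for all }n .
\]
\end{theorem}

\begin{proof}
Put $z_k=|v_k|\wedge|w_{k-1}|$. By \eqref{vw}, $K_\sigma(\cdot,z_k)\le R\omega_k$. For $m\le M$ in $J$ we claim that
\begin{equation}\label{supz}
|x|\le2\big(|v_{m-1}|\vee z_m\vee\dots\vee z_M\vee|w_M|\big).
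\end{equation}
It suffices to check this for real numbers. Suppose that $|v_{m-1}|$ and $|w_M|$ are less than $|x|/2$. Then $|v_M|>|x|/2$. For the first $k\ge m$ with $|v_k|\ge|x|/2$ we have $|w_{k-1}|>|x|/2$, so $z_k\ge|x|/2$. This proves \eqref{supz}.

Let $x_n=2\sum_k\lambda_{n,k}z_k$. The required bound for $K(\cdot,x_n)$ follows from \eqref{sel}, because $2\le2^{1/\sigma}$. Since $x_n\ge2\lambda_{n,k}z_k\ge0$, the element $g=(\sum_nx_n^p)^{1/p}$ dominates $2z_k$ for every $k$. So \eqref{supz} gives $|x|\le g+2|v_{m-1}|+2|w_M|$. Letting $[m,M]$ increase to $J$, we obtain $|x|\le g$.
\end{proof}

By the Aoki--Rolewicz theorem, these three theorems and \eqref{master} hold for every couple of the respective kind, with a constant depending only on the couple and on $p$. We denote this constant by $\gamma$. Its exponential growth in $1/\sigma$ cannot be avoided.

\begin{proposition}
For every $0<\sigma\le1$ there is a two-dimensional $\sigma$-normed couple for which the constant in Theorem~\ref{Kdiv} is at least $\frac12\theta^{1/\sigma}$, where $\theta=(1+\sqrt5)/2$.
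\end{proposition}

\begin{proof}
Let $X_0$ have a basis $x,v$ and the quasi-norm
\[
\|\alpha x+\beta v\|_{X_0}=(\theta|\alpha|^\sigma+|\beta|^\sigma)^{1/\sigma}.
\]
Let $X_1$ be spanned by $w=x-v$, with $\|w\|_{X_1}=1$. Put $H=\theta^{1/\sigma}$. Then $\|x\|_{X_0}=H$ and $\|w\|_{X_0}=H^2$, and $K(t,x)\le\min(H,1+t)\le1+\min(t,H)$.

Suppose that $x=x_1+x_2$, with $K(t,x_1)\le\gamma$ and $K(t,x_2)\le\gamma\min(t,H)$. Letting $t\to0$, we see that $x_2=\lambda w$ for some $\lambda$. Letting $t\to\infty$, we get $|\lambda|H^2\le\gamma H$ and $|1-\lambda|H\le\|x_1\|_{X_0}\le\gamma$. Hence $H\le2\gamma$.
\end{proof}

\section{A description of $K$-monotone spaces by the real method}\label{Desc}

Let $X$ be intermediate for $\oX$. Fix $c>0$ such that $cK(1,x)\le\|x\|_X$ for all $x\in X$. For $\varphi\in\Q$, let $N(\varphi)$ be the least $C\in[c\varphi(1),\infty]$ such that
\[
\|y\|_X\le C\lambda\qquad\text{whenever }\lambda>0\text{ and }K(\cdot,y)\le\lambda\varphi .
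\]
In the quasi-Banach case it is enough to test $\lambda=1$. The functional $N$ is monotone and positively homogeneous, and
\begin{equation}\label{lower}
\|x\|_X\le N(K(\cdot,x)),\qquad x\in\Sigma(\oX).
\end{equation}
We put
\[
E_X=\{f\in\Sigma(\oL):\ \|f\|_{E_X}:=N(\widetilde f)<\infty\}.
\]
The parameters used in \cite{BK,AN} are generated by the $K$-functionals of elements of $X$. In contrast, $E_X$ admits a concave function as soon as all elements lying below it are controlled in $X$.

\begin{lemma}\label{param}
Let $\oX$ be a quasi-Banach couple and let $X$ be an $r$-normable intermediate space. Suppose that $N(\varphi)<\infty$ for some nonzero $\varphi\in\Q$. Then $E_X$ is an $r$-normable parameter and an exact interpolation space for $\oL$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{subadd}
N\Big(\sum_n\varphi_n\Big)\le C\Big(\sum_nN(\varphi_n)^r\Big)^{1/r}
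\end{equation}
whenever the right-hand side is finite. In that case
\[
c\sum\varphi_n(1)\le\sum N(\varphi_n)\le\Big(\sum N(\varphi_n)^r\Big)^{1/r}.
\]
Let $K(\cdot,y)\le\sum\varphi_n$. By Theorem~\ref{Kdiv}, $y=\sum y_n$ in $\Sigma(\oX)$, with $\|y_n\|_X\le\gamma N(\varphi_n)$. Since $X$ is complete and $r$-normable, the series converges in $X$, necessarily to $y$. Therefore $\|y\|_X\le C(\sum N(\varphi_n)^r)^{1/r}$, and \eqref{subadd} follows.

We have $\|f\|_{E_X}\ge c\|f\|_{\Sigma(\oL)}$. So if $\sum\|f_n\|_{E_X}^r<\infty$, then $f=\sum f_n$ converges in the Banach space $\Sigma(\oL)$, and $\widetilde f\le\sum\widetilde{f_n}$. By \eqref{subadd}, $\|f\|_{E_X}\le C(\sum\|f_n\|_{E_X}^r)^{1/r}$. Applying this also to the tails of the series, we see that $E_X$ is $r$-normable and complete.

Next, $N(\min(1,t))\le N(\varphi)/\varphi(1)<\infty$, so $E_X$ is intermediate for $\oL$. Its quasi-norm is a monotone function of $K(\cdot,f;\oL)$. Hence it is a lattice and an exact interpolation space.
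\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\oX$ be an arbitrary quasi-Banach couple and let $X$ be a $K$-monotone quasi-Banach space with respect to $\oX$. Then $X$ is uniformly $K$-monotone, and $X=\oX_{E:K}$ for the parameter $E=E_X$. Moreover:
\begin{enumerate}
\item[(i)] $E$ is an exact interpolation space for $\oL$, and it is $r$-normable whenever $X$ is $r$-normable;
\item[(ii)] $\|x\|_X\le\|x\|_{E:K}\le C_X\|x\|_X$ for all $x\in X$, and no parameter gives such inequalities with a constant smaller than $C_X$.
\end{enumerate}
In particular, every exact $K$-monotone space is isometrically a $K$-space.
\end{theorem}

\begin{proof}
Let $0\ne x\in X$ and $\varphi=K(\cdot,x)$. By $K$-monotonicity, the quasi-Banach space $\oX_{L^\infty(1/\varphi):K}$ is a subset of $X$. Both spaces embed continuously into $\Sigma(\oX)$, so this inclusion is bounded by the closed graph theorem. In other words, $N(\varphi)<\infty$. Lemma~\ref{param} now shows that $E$ is a parameter satisfying (i).

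Since $K$-functionals are concave, $\|x\|_{E:K}=N(K(\cdot,x))$. By the previous paragraph and \eqref{lower}, the quasi-Banach spaces $\oX_{E:K}$ and $X$ coincide as sets, and $\|x\|_X\le\|x\|_{E:K}$. By the open mapping theorem their quasi-norms are equivalent. Hence $X$ is uniformly $K$-monotone.

The definition of $N$, the choice of $c$ and the inequality $C_X\ge1$ now give $N(K(\cdot,x))\le C_X\|x\|_X$. Finally, suppose that $\|x\|_X\le\|x\|_{F:K}\le C\|x\|_X$ for some parameter $F$. If $K(\cdot,y)\le K(\cdot,x)$, then
\[
\|y\|_X\le\|y\|_{F:K}\le\|x\|_{F:K}\le C\|x\|_X,
\]
so $C_X\le C$.
\end{proof}

\begin{remark}
For lattices the automatic uniformity was known; see \cite[Theorem~6.1]{CN} and \cite[Section~2.3]{AN}. The finite $K$-divisibility of \cite[Theorem~3.2.12]{BK} would give a quasi-triangle inequality for $N$, but with a constant depending on the couple. It is Theorem~\ref{Kdiv} that preserves the exponent $r$.
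\end{remark}

\begin{corollary}
Let $X$ and $Y$ be intermediate for quasi-Banach couples $\oX$ and $\oY$. Suppose that $x\in X$ and $K(\cdot,y;\oY)\le K(\cdot,x;\oX)$ imply $y\in Y$. Then, with $E=E_Y$, we have the continuous inclusions $X\subset\oX_{E:K}$ and $\oY_{E:K}\subset Y$.
\end{corollary}

\begin{proof}
As above, the functional $N$ built from $Y$ is finite at $K(\cdot,x;\oX)$ for every $x\in X$. So $E$ is a parameter and $X\subset\oX_{E:K}$. This inclusion is continuous by the closed graph theorem. The second inclusion is \eqref{lower}.
\end{proof}

A group has no scalar multiplication, so a factor must be built into the monotonicity condition.

\begin{theorem}\label{groups}
Let $\oX$ be a couple of groups and let $X$ be an $r$-normable intermediate group. Then $X=\oX_{E:K}$, with equivalent quasi-norms, for some parameter $E$ if and only if there is a constant $C$ such that
\begin{equation}\label{hom}
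x\in X,\quad\lambda>0,\quad K(\cdot,y)\le\lambda K(\cdot,x)\quad\Longrightarrow\quad\|y\|_X\le C\lambda\|x\|_X .
\end{equation}
In this case $E$ can be chosen $q$-normable, where $1/q=1+1/r$.
\end{theorem}

\begin{proof}
The necessity of \eqref{hom} is clear. Conversely, \eqref{hom} and \eqref{lower} show that $N(K(\cdot,x))$ is equivalent to $\|x\|_X$. So it is enough to prove that $E_X$ is a $q$-normable parameter. By the proof of Lemma~\ref{param}, this reduces to \eqref{subadd} with $q$ in place of $r$.

Arguing as for \eqref{subadd}, but with Theorem~\ref{Gdiv}, we get
\[
N(\sup_n\psi_n)\le C\Big(\sum_nN(\psi_n)^r\Big)^{1/r}
\]
whenever the right-hand side is finite. (In that case $\psi_n(1)\to0$.) Now let $\varphi_n\ne0$ and $\pi_n=N(\varphi_n)^q$. By homogeneity we may assume that $\sum\pi_n=1$. Then $\sum\varphi_n\le\sup_n\varphi_n/\pi_n$, and
\[
N(\varphi_n/\pi_n)^r=N(\varphi_n)^{(1-q)r}=\pi_n .
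\]
Hence $N(\sum\varphi_n)\le C$, as required.
\end{proof}

The exponent $q$ is optimal; see Proposition~\ref{groupsharp}.

\section{$K(p,q)$-monotone spaces and convexity of parameters}\label{Kpq}

\begin{proposition}\label{convtomon}
If $\oX$ is a quasi-Banach couple and $E$ is a $(p,q)$-convex parameter, then $\oX_{E:K}$ is $K(p,q)$-monotone.
\end{proposition}

\begin{proof}
Let $f_n=K(\cdot,x_n)$, with $\sum\|f_n\|_E^q=1$. Split $\mathbb N$ into consecutive finite intervals $I_1,I_2,\dots$ such that $\sum_{n\in I_j}\|f_n\|_E^q\le4^{(1-j)q}$. The functions $h_j=(\sum_{n\in I_j}f_n^p)^{1/p}$ satisfy $\|h_j\|_E\le M4^{1-j}$. By \eqref{geom}, $(\sum f_n^p)^{1/p}\le C_p\sum2^jh_j$. The last series converges in $E$, and the quasi-norm of its sum is bounded by a constant depending only on $E$, $p$ and $q$.
\end{proof}

The examples in this section use a set system familiar from the theory of pathological submeasures; compare \cite[Example~2.4]{Kal}. Let $\Omega_m$ be the family of all $m$-element subsets of $\{1,\dots,2m\}$. Let $A_{m,i}\subset\Omega_m$, $i\le2m$, consist of the subsets containing $i$. Each point of $\Omega_m$ lies in exactly $m$ of the sets $A_{m,i}$. We identify $\Omega_1,\Omega_2,\dots$ with consecutive intervals of $\mathbb N$, so that $j\ge m$ for $j\in\Omega_m$. For $A\subset\mathbb N$ put
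\[
e_A(t)=\sup_{j\in A}\min(\tau_j^{1/2},\,t\tau_j^{-1/2}),\qquad\text{where }\tau_j=4^{j^2}.
\]
Then $e_A\in\Q$ and $e_A(1)\le1$. Since $|j^2-l^2|\ge l$ for $j\ne l$,
\begin{equation}\label{eA}
\tau_l^{-1/2}e_A(\tau_l)=1\ \text{ if }l\in A,\qquad\tau_l^{-1/2}e_A(\tau_l)\le2^{-l}\ \text{ if }l\notin A .
\end{equation}
The covering property gives
\begin{equation}\label{cover}
m\,e_{\Omega_m}^p\le\sum_{i=1}^{2m}e_{A_{m,i}}^p,\qquad0<p<\infty .
\end{equation}
Finally, for a given $r$ we write $D=\sup_m2^{-m}(2m)^{1/r}$.

\begin{theorem}\label{range}
Let $0<r\le1$ and $0<q\le p\le1$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $1/q\ge1/p+1/r-1$;
\item[(b)] for every quasi-Banach couple and every $r$-normable $K$-monotone space $X$, the parameter $E_X$ is $(p,q)$-convex and $X$ is $K(p,q)$-monotone;
\item[(c)] every $r$-normed exact $K$-monotone lattice with respect to $\oL$ is $K(p,q)$-monotone.
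\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). We may assume equality in (a). By Theorem~\ref{main}, $E=E_X$ is $r$-normable, and we argue as in \cite[Proposition~1.3]{CT}. Let $f_1,\dots,f_d$ be nonzero, and suppose that the numbers $\pi_n=\|f_n\|_E^q$ have sum $1$. By Jensen's inequality,
\[
\Big(\sum|f_n|^p\Big)^{1/p}\le\sum\pi_n^{1-1/p}|f_n| .
\]
The $n$th term on the right has quasi-norm $\pi_n^{1/r}$, so the sum has bounded quasi-norm. Thus $E$ is $(p,q)$-convex, and Proposition~\ref{convtomon} applies.

The implication (b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). On $\mathbb R^{\Omega_m}$ consider the lattice $r$-norm
\[
\|z\|_m=\inf\Big\{\Big(\sum_ic_i^r\Big)^{1/r}:\ c_i\ge0,\ |z|\le\sum_ic_i\chi_{A_{m,i}}\Big\}.
\]
Clearly $\|\chi_{A_{m,i}}\|_m\le1$ and $\|z\|_m\le(2m)^{1/r}\|z\|_\infty$. If $\sum_ic_i\chi_{A_{m,i}}\ge1$, then any $m$ of the numbers $c_i$ have sum at least $1$. So at least $m$ of them are not less than $1/m$. Hence $\|\chi_{\Omega_m}\|_m\ge m^{1/r-1}$.

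Let $X$ consist of all $f\in\Sigma(\oL)$ for which
\[
\|f\|_X=\max\Big\{\widetilde f(1),\ \sup_m\big\|\big(\tau_j^{-1/2}\widetilde f(\tau_j)\big)_{j\in\Omega_m}\big\|_m\Big\}<\infty .
\]
This $r$-norm is lower semicontinuous on $\Sigma(\oL)$ and dominates the norm of that space, so $X$ is complete. Also $\|\min(1,t)\|_X\le\max(1,D)$. Thus $X$ is an $r$-normed exact $K$-monotone lattice.

By \eqref{eA}, $\|e_{A_{m,i}}\|_X\le2(1+D^r)^{1/r}$, while $f=\frac12m^{1/p}e_{\Omega_m}$ satisfies $\|f\|_X\ge\frac12m^{1/p+1/r-1}$. By \eqref{cover},
\[
K(\cdot,f;\oL)\le m^{1/p}e_{\Omega_m}\le\Big(\sum_{i=1}^{2m}K(\cdot,e_{A_{m,i}};\oL)^p\Big)^{1/p}.
\]
So (c) implies that $m^{1/p+1/r-1}\le C(2m)^{1/q}$ for all $m$, which gives (a).
\end{proof}

Theorems~\ref{main} and~\ref{range} solve \cite[Problem~7.8]{AN}.

\begin{corollary}
For every quasi-Banach couple $\oX$ and every $0<p\le1$,
\[
Int^{KM}(\oX)=Int^K(\oX)=\bigcup_{0<q\le p}Int^{KM}_{(p,q)}(\oX).
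\]
\end{corollary}

For groups the loss of convexity in Theorem~\ref{groups} is real. In particular, a normed group satisfying \eqref{hom} for a couple of normed groups need not have a Banach parameter.

\begin{proposition}\label{groupsharp}
For every $0<r\le1$ there are a $1$-normed couple of groups and an $r$-normed intermediate group $X$ satisfying \eqref{hom}, such that $X$ has no $q$-normable parameter with $1/q<1+1/r$.
\end{proposition}

\begin{proof}
Let $X_1$ be the group of all subsets of $\mathbb N$ under symmetric difference, with $\|A\|_{X_1}=\sup_{j\in A}\tau_j^{-1/2}$. Let $X_0$ be the group of finite subsets, with $\|A\|_{X_0}=\sup_{j\in A}\tau_j^{1/2}$. In any decomposition of $A$, each $j\in A$ belongs to one of the two parts. On the other hand, we may split $A$ according to whether $\tau_j\le t$. Hence $e_A\le K(\cdot,A)\le2e_A$.

Let $\nu_m(A)\le2m$ be the least number of sets $A_{m,i}$ that cover $A\cap\Omega_m$. Then $\nu_m(\Omega_m)=m+1$. Let $X$ consist of all $A$ with $\|A\|_X=\sup_m\nu_m(A)^{1/r}<\infty$. This group is $r$-normed and discrete, hence complete. It is intermediate, since $\|A\|_{X_1}\le\|A\|_X\le D\|A\|_{X_0}$.

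Suppose that $K(\cdot,A)\le\lambda K(\cdot,B)$ and $A\cap\Omega_m\ne\emptyset$. Then $e_A\le2\lambda e_B$ and $\|B\|_X\ge1$. If $A\cap\Omega_m\subset B$, then \eqref{eA} gives $2\lambda\ge1$, so $\nu_m(A)^{1/r}\le2\lambda\|B\|_X$. Otherwise \eqref{eA} gives $2\lambda\ge2^m$, so $\nu_m(A)^{1/r}\le2\lambda D\|B\|_X$. This proves \eqref{hom}.

By \eqref{cover}, $mK(\cdot,\Omega_m)\le2\sum_iK(\cdot,A_{m,i})$. If $X$ has a $q$-normable parameter, it follows that $m(m+1)^{1/r}\le C(2m)^{1/q}$ for all $m$. Hence $1/q\ge1+1/r$.
\end{proof}

We return to quasi-Banach couples and consider convexity beyond $r$-normability. To prove that $E_X$ is $(p,q)$-convex, it is enough to check that, for finite families $\varphi_n\in\Q$ with $N(\varphi_n)<\infty$,
\begin{equation}\label{crit}
K(\cdot,y)\le\Phi:=\Big(\sum_{n=1}^d\varphi_n^p\Big)^{1/p}\quad\Longrightarrow\quad\|y\|_X\le C\Big(\sum_{n=1}^dN(\varphi_n)^q\Big)^{1/q}.
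\end{equation}
Indeed, $c\Phi(1)\le(\sum N(\varphi_n)^q)^{1/q}$, so \eqref{crit} bounds $N(\Phi)$. If $\varphi_n=\widetilde{f_n}$, then the least concave majorant of $(\sum|f_n|^p)^{1/p}$ is at most $2\Phi$.

\begin{theorem}\label{latconv}
Let $\oX$ be an arbitrary quasi-Banach lattice couple, and let $0<q\le p\le\infty$, $q<\infty$. If a $K$-monotone lattice $X$ is $(p,q)$-convex, then $E_X$ is $(p,q)$-convex and $X$ is $K(p,q)$-monotone.
\end{theorem}

\begin{proof}
Let $y$ be as in \eqref{crit}. By Theorem~\ref{Ldiv}, $|y|\le(\sum y_n^p)^{1/p}$, where $y_n\ge0$ and $\|y_n\|_X\le\gamma N(\varphi_n)$. So \eqref{crit} follows from the $(p,q)$-convexity of $X$. The last assertion follows from Theorem~\ref{main} and Proposition~\ref{convtomon}.
\end{proof}

For $p=q\le1$ the couple need not have a lattice structure at all.

\begin{theorem}\label{natural}
Let $\oX$ be an arbitrary quasi-Banach couple and let $0<p\le1$. If a $K$-monotone space $X$ is $p$-natural, then $E_X$ is $p$-convex and $X$ is $K(p,p)$-monotone. Conversely, if $\oX$ is a Banach couple and $E$ is a $p$-convex parameter, then $\oX_{E:K}$ is $p$-natural.
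\end{theorem}

\begin{proof}
For $p=1$ the first assertion follows from Theorem~\ref{range} with $r=q=1$. Let $p<1$, and regard $X$ as a subspace of a $p$-convex lattice $L$. We verify \eqref{crit} with $q=p$. Take the blocks $u_k$ of $y$ and the numbers $\lambda_{n,k}$ as in \eqref{master}.

We first reduce to finitely many blocks. Choose $\varepsilon>0$ with $d\varepsilon^p\le1/2$, and round each $\lambda_{n,k}$ down to a multiple of $\varepsilon$. For each $k$, the sum over $n$ of the $p$th powers remains at least $1/2$. Normalizing, we get numbers $\lambda'_{n,k}\le2^{1/p}\lambda_{n,k}$ with $\sum_n(\lambda'_{n,k})^p=1$, and there are only finitely many different vectors $(\lambda'_{n,k})_n$. Partition $J$ into sets $J_1,\dots,J_m$ on which this vector is constant, and denote its value on $J_j$ by $(\kappa_{n,j})_n$. Put $U_j=\sum_{k\in J_j}u_k$, so that $y=\sum_jU_j$. By \eqref{master},
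\[
\Big\|\sum_j\xi_j\kappa_{n,j}U_j\Big\|_X\le2^{1/p}\gamma N(\varphi_n)\qquad\text{whenever }\max_j|\xi_j|\le1 .
\]
In particular, all $U_j$ belong to $X$. Lemma~\ref{prob} now gives \eqref{crit}, and Proposition~\ref{convtomon} gives the $K(p,p)$-monotonicity.

For the converse, let $B_t$ be the set of all linear functionals on $\Sigma(\oX)$ dominated by the norm $K(t,\cdot)$. These sets increase with $t$. Let $L$ be the lattice of all real functions $g$ on $\bigcup_tB_t$ for which the nondecreasing function $t\mapsto\sup_{B_t}|g|$ belongs to $E$, with the corresponding quasi-norm. It inherits completeness and $p$-convexity from $E$. By the Hahn--Banach theorem, evaluation embeds $\oX_{E:K}$ isometrically into $L$.
\end{proof}

\begin{corollary}
If a $K$-monotone space with respect to a quasi-Banach couple is isomorphic to a subspace of an $L$-convex lattice, then it is a $K$-space with an $L$-convex parameter.
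\end{corollary}

\section{Applications}\label{Appl}

Recall that $\oX$ is a \emph{Calder\'on--Mityagin couple} if, whenever $K(\cdot,y)\le K(\cdot,x)$, we have $y=Tx$ for some linear operator $T$ bounded on $X_0$ and $X_1$. No bound on the norm of $T$ is required. Every interpolation space of such a couple is $K$-monotone. So Theorem~\ref{main} gives the following result, obtained in \cite[Corollary~7.7]{AN} for $L$-convex lattice couples.

\begin{corollary}
The interpolation quasi-Banach spaces of an arbitrary quasi-Banach Calder\'on--Mityagin couple are exactly its $K$-spaces.
\end{corollary}

Now let $Y_i$ be a closed subspace of $X_i$, $i=0,1$. The couple $\oY=(Y_0,Y_1)$ is \emph{$K$-closed} in $\oX$ if $K(\cdot,y;\oY)\le CK(\cdot,y;\oX)$ for all $y\in\Sigma(\oY)$. Such subcouples are typically not lattice couples.

\begin{corollary}
If $\oY$ is $K$-closed in a quasi-Banach couple $\oX$, then the $K$-monotone spaces of $\oY$ are exactly the spaces $X\cap\Sigma(\oY)$, where $X$ is $K$-monotone with respect to $\oX$.
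\end{corollary}

\begin{proof}
For every parameter $E$ we have $\oY_{E:K}=\oX_{E:K}\cap\Sigma(\oY)$, with equivalent quasi-norms. Apply Theorem~\ref{main} to both couples.
\end{proof}

For example, the couple $(H^p,H^q)$ of Hardy spaces on the circle is $K$-closed in $(L^p,L^q)$ for all $0<p<q\le\infty$; see \cite{Pi,Kis}. Hence, in this whole range, every $K$-monotone quasi-Banach space between $H^p$ and $H^q$ is the analytic part $X\cap H^p$ of a $K$-monotone function lattice $X$ between $L^p$ and $L^q$.

\end{document}
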